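\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\begin{document}

\title{Splitting and ordering of the strangeness maxima in heavy ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratios of the $K^+$, $\Lambda$ and $\Xi^-$ yields to the total multiplicity
were reported by Pop and Petrovici to peak, within errors, at one and the same
entropy density. It is shown here that this coincidence cannot be exact for smooth
excitation functions, and the pattern which replaces it is derived. Strangeness
conservation and the rise of $K^-/K^+$ place the net hyperon maximum strictly below
the kaon one. With $\ln\sqrt{s_{NN}}$ as abscissa, their distance times the
curvature of the kaon peak is fixed by published multiplicities at $0.38\pm0.08$.
They can merge only at a corner where the logarithmic slope drops by at least this
amount. For a baryon-rich gas with exact strangeness conservation, multi-strange
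hyperons being kept to all orders, inequalities valid at every volume are proved.
Under explicit conditions on the trends of the freeze-out parameters they give the
order $\Lambda$, $\Xi$, $\Omega$, put the $\Lambda$ maximum below the kaon one, and
show that a finite volume moves each hyperon maximum to a higher energy. No
freeze-out parametrization or resonance list enters the proofs. The $K^+$ and
$\Xi^-$ maxima can coincide, and do so in leading approximation when $K^-/K^+=1/3$,
close to the value measured at the horn.
\end{abstract}

\maketitle

\section{Introduction}

Strange hadrons have served as probes of the matter formed in nuclear collisions
for four decades \cite{KMR}. The most discussed feature of their energy dependence
is the maximum of $K^+/\pi^+$, the ``horn'', predicted as a signal of the onset of
deconfinement \cite{GG} and observed at the CERN Super Proton Synchrotron
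\cite{NA49K}. A hadron gas also produces maxima, but at energies which depend on the
species \cite{BCOR,Satarov}. Along one parametrization of the freeze-out line,
Ref.~\cite{CORW} obtained $\sqrt{s_{NN}}=5.1$, 10.2, 10.8 and 27 GeV for
$\Lambda/\pi$, $\Xi^-/\pi^+$, $K^+/\pi^+$ and $\Omega^-/\pi^+$, and pointed out that
a phase transition should instead affect all species at the same energy.
Calculations in the canonical ensemble later showed the maxima moving upwards in
energy in smaller systems \cite{Oeschler}. The present status of the statistical
description is reviewed in Ref.~\cite{ABRS}, and recent work on the system size
dependence of the horn can be found in Refs.~\cite{NA61,Sarkar}.

Pop and Petrovici \cite{PP} studied the strange hadron yields divided by the total
multiplicity $\langle dN/dy\rangle$ as a function of the entropy density
$x=\langle dN/dy\rangle/S_\perp$, where $S_\perp$ is the transverse overlap area.
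In central collisions they found the maxima for $K^+$, $\Lambda$ and $\Xi^-$, and
for the particle--antiparticle differences, all at $x\approx2.5$--3 fm$^{-2}$.
No mass dependence was visible within errors, which they contrasted with
Ref.~\cite{CORW}. They also noted that the collision energy of the maximum rises
slightly towards peripheral collisions.

The data systematics thus leave the relative positions unresolved, while the
theoretical positions are numerical results tied to a freeze-out curve, a hadron
spectrum and a normalization. The present paper derives relations among the
positions which do not rely on these three choices. Section~II gives a model
independent relation for the splitting of the kaon and hyperon maxima. Section~III
establishes inequalities for the canonical ensemble which go beyond the usual
Bessel function approximation \cite{HRT,Oeschler}. They are applied to the order of
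the maxima in Section~IV and to the dependence on the fireball size in Section~V.
Section~VI contains the comparison with published multiplicities and Section~VII the
conclusions.

\section{Relative position of the kaon and hyperon maxima; strangeness balance}

Let $\tau=\ln(\sqrt{s_{NN}}/\mathrm{GeV})$ run over a closed interval $J$, a dot
denoting $d/d\tau$. At fixed centrality $x$ increases with $\tau$ \cite{PP}, so
every ordering in $\tau$ is also an ordering in entropy density. The mean yields
are grouped into the families
\begin{equation}
K=K^++K^0,\quad \bar K=K^-+\bar K^0,\quad Y_1=\Lambda+\Sigma,\quad
Y_2=\Xi^-+\Xi^0,\quad Y_3=\Omega^-,
\end{equation}
and $\bar Y_j$ are the antihyperons. For a yield $U$ let $R_U=U/N$, and let
$\tau_U$ be any point where $R_U$ takes its largest value on $J$. The common
normalization $N(\tau)>0$ is arbitrary: it may be the total multiplicity, the
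entropy or the pion yield. Unless stated otherwise all functions are continuously
differentiable. The notation $U\prec Z$ means that $\tau_U\le\tau_Z$, with equality
possible only at an end of $J$.

A standard comparison argument \cite{Karlin,Topkis} will be used repeatedly:
\begin{equation}
\frac{d}{d\tau}\ln\frac ZU>0\ \text{ on }J\quad\Longrightarrow\quad U\prec Z .
\label{rule}
\end{equation}
Indeed, multiplying $R_U(\tau_U)\ge R_U(\tau_Z)$ by $R_Z(\tau_Z)\ge R_Z(\tau_U)$
gives $(Z/U)(\tau_Z)\ge(Z/U)(\tau_U)$, hence $\tau_Z\ge\tau_U$. At a common interior
maximum both derivatives would vanish, and so would that of $Z/U$.

Strangeness conservation reads
\begin{equation}
H\equiv K-\bar K=\sum_{j=1}^3 j\,(Y_j-\bar Y_j).
\label{sum}
\end{equation}
With $\rho=\bar K/K<1$ one has $R_H=(1-\rho)R_K$ and therefore
\begin{equation}
\frac{d\ln R_K}{d\tau}-\frac{d\ln R_H}{d\tau}=\kappa,\qquad
\kappa\equiv\frac{\dot\rho}{1-\rho}.
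\label{kappa}
\end{equation}
If $\dot\rho>0$ on $J$, Eq.~(\ref{rule}) gives $H\prec K$, whatever the production
mechanism.

The size of the splitting also follows. For interior maxima the slope
$g=d\ln R_K/d\tau$ equals $\kappa(\tau_H)$ at $\tau_H$ and zero at $\tau_K$. If $C$
is the mean curvature $-d^2\ln R_K/d\tau^2$ between these two points, then
\begin{equation}
C\,(\tau_K-\tau_H)=\kappa(\tau_H).
\label{split}
\end{equation}
Suppose instead that $R_K$ has a corner, $\rho$ remaining smooth, and that both
maxima sit on it. The one-sided slopes $g_\mp$ then obey $g_--\kappa\ge0$, because
$R_H$ is maximal, and $g_+\le0$, because $R_K$ is maximal. Thus
\begin{equation}
g_--g_+\ge\kappa .
\label{corner}
\end{equation}
The same drop of the logarithmic slope must appear in $R_{\bar K}=\rho R_K$, where
it can be looked for independently.

The argument extends to the particle yields themselves. By Eq.~(\ref{sum}),
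\begin{equation}
\frac{Y_1+2Y_2}{K}=1-q,\qquad
q=\rho-\frac{\bar Y_1+2\bar Y_2}{K}+\frac{3(Y_3-\bar Y_3)}{K}.
\label{q}
\end{equation}
If $R_K$, $R_{Y_1}$ and $R_{Y_2}$ were stationary at the same point, $\dot q$ would
vanish there. A common smooth maximum of the kaon, $\Lambda$ and $\Xi$ families is
therefore excluded wherever $\dot q>0$. The last two terms of $q$ are small near
the horn (Section~VI).

The second equality in Eq.~(\ref{sum}) is exact in full phase space. In a rapidity
window it requires the net strangeness of the window to vanish. However, with $H$
read as the net kaon yield, Eqs.~(\ref{kappa})--(\ref{corner}) hold in any
acceptance. They apply directly to the mid-rapidity curves for $K^+$ and $K^+-K^-$
in Fig.~20 of Ref.~\cite{PP}.

\section{Volume dependence of the canonical factors in the presence of
multi-strange hyperons}

To separate the hyperon species a model is needed. The one used here is a Boltzmann
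gas with exact strangeness conservation in a correlation volume
\cite{HRT,BCOR,Oeschler}. Two simplifications are made. Antihyperons, which carry
1--2\% of the antistrange quarks near the horn, are omitted. So are decays which
create strangeness or share it between two hadrons, such as $\phi\to K\bar K$ and
$\Xi^*\to\Lambda\bar K$. Other resonances are counted in the family where their
decay ends. Within this model the results of this section are exact.

Let $b$ be the sum of the one-particle partition functions for strangeness $+1$,
and $a_j$ the sum for strangeness $-j$, $j=1,2,3$. These four positive weights are
proportional to the volume $V$, and $\partial_\ell$ will denote
$V\partial/\partial V$. The partition functions $W_n$ at net strangeness $n$, and
their ratios $r_n$, are defined by
\begin{equation}
\exp\Big(bz+\sum_j a_jz^{-j}\Big)=\sum_nW_nz^n,\qquad r_n=\frac{W_{n+1}}{W_n}.
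\end{equation}
At net strangeness $n$ the mean number of kaons is $b/r_{n-1}$, and that of hadrons
with strangeness $-j$ is
\begin{equation}
A_j^n=a_j\,r_nr_{n+1}\cdots r_{n+j-1}.
\end{equation}
The physical yields correspond to $n=0$. All mean numbers are invariant under
\begin{equation}
b\to b/c,\qquad a_j\to c^ja_j,\qquad r_n\to r_n/c .
\label{gauge}
\end{equation}
The only restriction on the weights will be
\begin{equation}
\vartheta_1\le\frac16,\qquad \vartheta_2\le\frac1{12},\qquad\text{where}\quad
\vartheta_j=\frac{a_{j+1}}{a_j}\sqrt{\frac b{a_1}} .
\label{cond}
\end{equation}
The $\vartheta_j$ depend neither on $V$ nor on $c$. Their values near the horn are
about 0.06 and 0.025.

The result of this section is that, under condition (\ref{cond}),
\begin{equation}
r_n>r_{n+1}\qquad\text{and}\qquad 0<G_n\equiv\partial_\ell\ln r_n<1
\qquad\text{for all } n\ge0,\ V>0 .
\label{main}
\end{equation}
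For $a_2=a_3=0$ these are known properties of Bessel functions, related to the
total positivity of birth and death processes \cite{Karlin}. That argument relies
on unit steps and does not cover $\Xi$ and $\Omega$. The proof below has four steps.

\emph{Identities.} The strangeness balance at net strangeness $n+1$ is
\begin{equation}
\frac b{r_n}=n+1+\sum_j jA_j^{n+1}.
\label{bal}
\end{equation}
Define
$d_j^n=A_j^n-A_j^{n+1}=a_jr_{n+1}\cdots r_{n+j-1}(r_n-r_{n+j})$. Subtracting two
consecutive balances gives
\begin{equation}
\frac b{r_{n+1}}-\frac b{r_n}=1-\sum_j j\,d_j^{n+1}.
\label{step}
\end{equation}
Let $D$ be any variation of the weights with $V$-independent rates $\beta=D\ln b$
and $\alpha_j=D\ln a_j$, and put $X_n=D\ln r_n$. The logarithmic derivative of
$W_n$ with respect to a weight is the corresponding mean number, so
$D\ln W_n=\beta n+\sum_j(\alpha_j+j\beta)A_j^n$. Taking differences in $n$, first for
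$D=\partial_\ell$ (all rates equal to one) and then in general,
\begin{align}
G_n&=1-\sum_j(j+1)\,d_j^n,\label{G}\\
X_n&=\beta G_n+\sum_j(\beta-\alpha_j)\,d_j^n .\label{X}
\end{align}

\emph{A bound on $r_n$.} Write $\exp(\sum_ja_jt^j)=\sum_mP_mt^m$. The sum in
Eq.~(\ref{bal}) is the mean number $m$ of strange quarks for the distribution
proportional to $P_mb^m/(m+n+1)!$. Since
$(m+1)P_{m+1}=\sum_jja_jP_{m+1-j}\ge a_1P_m$, the ratio of $P_m$ to its value
$a_1^m/m!$ at $a_2=a_3=0$ does not decrease with $m$. Reweighting by a
non-decreasing function cannot lower the mean of $m$. Hence $r_n$ is at most its
value at $a_2=a_3=0$:
\begin{equation}
r_n\le\sqrt{\frac b{a_1}}\;\frac{I_{n+1}(2\sqrt{a_1b})}{I_n(2\sqrt{a_1b})}
<\sqrt{\frac b{a_1}} .
\label{apriori}
\end{equation}
Consequently $\theta_j\equiv r_na_{j+1}/a_j<\vartheta_j$ for $j=1,2$. Also set
$\theta_3=0$.

\emph{Evolution in the volume.} Fix $n$ and let $L_j=X_{n+1}+\dots+X_{n+j}$,
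$L_0=0$. Applying $D$ to Eqs.~(\ref{G}) and (\ref{bal}), and using
$DG_n=\partial_\ell X_n$,
\begin{align}
\partial_\ell X_n&=-\sum_j(j+1)\big[\alpha_jd_j^n+A_j^n(X_n+L_{j-1})-A_j^{n+1}L_j\big],\\
0&=\frac b{r_n}(\beta-X_n)-\sum_jjA_j^{n+1}(\alpha_j+L_j).
\end{align}
Add $4/3$ times the second equation to the first, and use
$A_{j+1}^n=\theta_jA_j^{n+1}$. The outcome is
\begin{equation}
\partial_\ell X_n=-c_nX_n+\sum_j\Big[1-\frac j3-(j+2)\theta_j\Big]A_j^{n+1}L_j+Q_n,
\label{flow}
\end{equation}
where $c_n=4b/(3r_n)+\sum_j(j+1)A_j^n$ and
\begin{equation}
Q_n=\frac43\Big(\frac{\beta b}{r_n}-\sum_jj\alpha_jA_j^{n+1}\Big)
-\sum_j(j+1)\alpha_jd_j^n .
\label{Q}
\end{equation}
The square brackets in Eq.~(\ref{flow}) equal $2/3-3\theta_1$, $1/3-4\theta_2$ and
$0$. None is negative, by condition (\ref{cond}). For $D=\partial_\ell$ one has
$X_n=G_n$, and Eqs.~(\ref{bal}) and (\ref{G}) give
\begin{equation}
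Q_n=\tfrac43(n+1)-1+G_n .
\label{Qvol}
\end{equation}

\emph{Downward induction.} Fix $V_0$ and consider $0<V\le V_0$. From
Eq.~(\ref{bal}), $r_n\le b/(n+1)$. Thus $A_j^n$ and $d_j^n$ tend to zero as
$n\to\infty$, uniformly in $V$, and also as $V\to0$ at fixed $n$. By
Eqs.~(\ref{step}) and (\ref{G}), $r_n>r_{n+1}$ and $G_n>0$ hold on $(0,V_0]$ for all
sufficiently large $n$.

Assume that both hold for all indices above $n$. Then $d_j^{n+1}>0$, and
Eqs.~(\ref{step}) and (\ref{G}) yield
\begin{equation}
0<G_{n+1}<\frac b{r_{n+1}}-\frac b{r_n}<1,
\label{gap}
\end{equation}
so $r_n>r_{n+1}$. Next, $G_n\to1$ as $V\to0$. If $G_n$ had a first zero, its
derivative there would not be positive. But at a zero of $G_n$, Eqs.~(\ref{flow})
and (\ref{Qvol}) with $L_j>0$ give $\partial_\ell G_n\ge1/3$. Hence $G_n>0$, which
completes the induction. Finally $G_n<1$ because $d_j^n>0$. As $V_0$ is arbitrary,
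Eq.~(\ref{main}) is proved.

By Eqs.~(\ref{main}) and (\ref{apriori}), $r_n$ increases to a finite limit as
$V\to\infty$. By Eq.~(\ref{gap}) this limit $u$ is the same for all $n$, and by
Eq.~(\ref{bal}) it solves $b/u=\sum_jja_ju^j$. It is therefore the grand canonical
fugacity of a strange quark, and $r_n<u$ at every finite volume.

\section{Order of the maxima as a function of strange quark content}

Use the freedom (\ref{gauge}) to give kaons and antikaons the same weight $k$, and
write
\begin{equation}
b=k,\qquad a_1=k(1+h),\qquad a_2=kht_1,\qquad a_3=kht_1t_2 .
\end{equation}
The yields then satisfy
\begin{equation}
\bar K/Y_1=1/h,\qquad Y_{j+1}/Y_j=t_jr_j\quad(j=1,2).
\label{ratios}
\end{equation}
Here $k$, $h$, $t_1$ and $t_2$ are arbitrary positive functions of $\tau$, and $k$
includes any energy dependence of the correlation volume. Let $\sigma_-$ and
$\sigma_+$ be the smaller and the larger of $\dot t_1/t_1$ and $\dot t_2/t_2$.
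Suppose that condition (\ref{cond}) holds on $J$, together with
\begin{equation}
\dot k>0,\qquad \sigma_-\ge0,\qquad \dot h/h\le\min\{0,\;3\sigma_--\sigma_+\}.
\label{trend}
\end{equation}
Then, for every volume and every normalization,
\begin{equation}
Y_1\prec Y_2\prec Y_3,\qquad Y_1\prec H\prec Y_3,\qquad Y_1\prec K .
\label{order}
\end{equation}

To prove this take $D=d/d\tau$, so that $\beta=\dot k/k>0$. Conditions
(\ref{trend}) give
\begin{equation}
\beta-\alpha_1=-\frac{\dot h}{1+h}\ge0,\qquad
\beta-\alpha_2=-\frac{\dot h}h-\frac{\dot t_1}{t_1}\ge-3\sigma_-,\qquad
\beta-\alpha_3=-\frac{\dot h}h-\sigma_--\sigma_+\ge-4\sigma_- .
\end{equation}
In each case $\beta-\alpha_j\ge-(j+1)\sigma_-$. Since $d_j^n>0$, Eqs.~(\ref{G}) and
(\ref{X}) imply $X_n\ge\beta G_n-\sigma_-(1-G_n)$. Therefore
\begin{equation}
\frac d{d\tau}\ln\frac{Y_{j+1}}{Y_j}=\frac{\dot t_j}{t_j}+X_j\ge(\beta+\sigma_-)G_j>0 .
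\end{equation}
It follows that $H/Y_1=1+2Y_2/Y_1+3Y_3/Y_1$ and $K/Y_1=1/h+H/Y_1$ have positive
derivatives, while $H/Y_3$ has a negative one. Rule (\ref{rule}) now gives
Eq.~(\ref{order}).

The $\Lambda$ maximum thus precedes those of both the lighter kaon and the heavier
$\Xi$. The positions are not monotonic in the hadron mass, so the absence of a
trend with mass is not by itself evidence against statistical production.

Conditions (\ref{trend}) have a simple meaning. For primary hadrons in an isospin
symmetric gas with temperature $T$, baryon chemical potential $\mu_B$ and
strangeness occupancy $\gamma_s$,
\begin{equation}
k=V\gamma_sz_K,\qquad h=e^{\mu_B/T}\frac{z_1}{z_K},\qquad
t_j=\gamma_s\frac{z_{j+1}}{z_j},\qquad
\frac{\dot t_j}{t_j}=\frac{\dot\gamma_s}{\gamma_s}+(E_{j+1}-E_j)\frac{\dot T}{T^2}.
\label{thermal}
\end{equation}
The $z$'s are the thermal densities of the families at zero chemical potentials,
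and $E_j$ is the mean energy of a hadron in family $Y_j$. Suppose that $T$ and
$\gamma_s$ do not decrease and that the two gaps $E_{j+1}-E_j$ are positive and
within a factor of three of each other. Conditions (\ref{trend}) then ask only that
the kaon phase space grow and that the observable $\bar K/Y_1$ not fall.

Equation (\ref{order}) leaves the order of $K$ and $\Xi$ open, and these two maxima
can indeed coincide. In the grand canonical limit $K=k/u$ and $\bar K=ku$, so
Eq.~(\ref{ratios}) becomes the familiar fugacity relation
$Y_{j+1}/Y_j=t_j\sqrt\rho$ \cite{KMR}. For $\dot\rho>0$ define
\begin{equation}
\eta_j=\frac{d\ln(Y_{j+1}/Y_j)}{d\ln\rho}=\frac12+\frac{d\ln t_j}{d\ln\rho}\ge\frac12,
\qquad f_j=\frac{jY_j}H,\qquad \nu=f_1\eta_1-f_3\eta_2 .
\end{equation}
Differentiating $Y_j/K=(1-\rho)Y_j/H$, with $d\ln H=\sum_jf_j\,d\ln Y_j$, gives
\begin{equation}
\frac{d\ln(Y_j/K)}{d\ln\rho}=\nu-\frac\rho{1-\rho}+
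\begin{cases}-\eta_1,&j=1,\\ 0,&j=2,\\ +\eta_2,&j=3.\end{cases}
\label{slopes}
\end{equation}
At an interior kaon maximum these are the logarithmic slopes of the $R_{Y_j}$
themselves. The $\Xi$ curve is stationary there if and only if
\begin{equation}
\rho(\tau_K)=\rho_c\equiv\frac\nu{1+\nu}.
\label{rhoc}
\end{equation}
For constant $t_j$ and dilute multi-strange hyperons, $Y_2/K\propto\sqrt\rho\,(1-\rho)$
and $\rho_c=1/3$. When Eq.~(\ref{rhoc}) holds, the $\Lambda$ curve is already
falling and the $\Omega$ curve still rising, each with a slope of at least $1/2$
in $\ln\rho$.

\section{Fireball size dependence of the position of the maxima}

Now choose $c=u$ in Eq.~(\ref{gauge}). The $a_j$ become the grand canonical mean
numbers, $b=\sum_jja_j$, and $r_n<1$. The canonical suppression factor of the
family $Y_j$ is $F_j=r_0\cdots r_{j-1}$. Suppose that condition (\ref{cond}) holds
and that the growth rates $\alpha_j=\dot a_j/a_j$ satisfy
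\begin{equation}
\alpha_1>0,\qquad \alpha_2,\alpha_3\ge\tfrac34\alpha_1 .
\label{growth}
\end{equation}
Then at every finite volume
\begin{equation}
0<\frac{d\ln F_1}{d\tau}<\frac{d\ln F_2}{d\tau}<\frac{d\ln F_3}{d\tau}.
\label{shift}
\end{equation}
By rule (\ref{rule}), each hyperon maximum lies above its grand canonical position.
The differences between the logarithmic slopes of the three families are also
larger than in the grand canonical limit. The comparison is made at equal intensive
parameters and with the same $N(\tau)$, up to a constant factor.

Equation (\ref{shift}) follows if $X_n>0$ for all $n\ge0$, with $D=d/d\tau$. By
Eq.~(\ref{X}), $X_n\to\beta=\sum_jja_j\alpha_j/b>0$ as $V\to0$, and also as
$n\to\infty$ uniformly for $V\le V_0$. The downward induction of Section~III,
applied to Eq.~(\ref{flow}), then excludes a first zero of $X_n$ provided that
$Q_n>0$. It remains to check this sign. From Eq.~(\ref{Q}),
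\begin{equation}
Q_n=\sum_j\alpha_jQ_{nj},\qquad
Q_{nj}=\frac{4j}3\Big(\frac{a_j}{r_n}-A_j^{n+1}\Big)-(j+1)d_j^n .
\end{equation}
Equation (\ref{Qvol}) shows that $\sum_jQ_{nj}>1/3$. The parenthesis is positive
because all $r_m<1$, so $Q_{n1}>-2d_1^n>-1$ by Eq.~(\ref{G}). It is shown next that
$Q_{n2}$ and $Q_{n3}$ are not negative.

Put $v_m=1/r_m>1$ and $w_m=b(v_m-1)$. By Eq.~(\ref{gap}), $w_{m+1}<w_m+1$. In these
variables
\begin{equation}
\frac{Q_{nj}}{A_j^{n+1}}=\frac{4j}3\,(v_nv_{n+1}\cdots v_{n+j}-1)
-(j+1)\Big(\frac{v_{n+j}}{v_n}-1\Big).
\end{equation}
For $j=3$ the two coefficients are equal, so $Q_{n3}>0$. For $j=2$,
\begin{equation}
\frac{b\,Q_{n2}}{A_2^{n+1}}\ge\frac83(w_{n+1}+w_{n+2})-3w_{n+2}>\frac{7w_{n+1}-1}3 ,
\end{equation}
and it suffices that $w_m>1/7$ for $m\ge1$. The balance (\ref{bal}) can be written
\begin{equation}
m+1=w_m+\sum_jja_j\,(1-r_{m+1}\cdots r_{m+j}),
\end{equation}
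where $1-r_{m+1}\cdots r_{m+j}\le\sum_{i=1}^jw_{m+i}/b\le[jw_m+j(j+1)/2]/b$. If
$w_m\le1/7$ for some $m\ge1$, this gives
\begin{equation}
2b\le\sum_jja_j\Big[\frac{j+1}7+\frac{j(j+1)}2\Big],
\qquad\text{that is,}\qquad 5a_1\le20a_2+96a_3 .
\end{equation}
But $b\ge a_1$ and condition (\ref{cond}) imply $a_2\le a_1/6$ and $a_3\le a_1/72$.
Then $20a_2+96a_3\le14a_1/3$, a contradiction. Hence $Q_{n2}>0$. Using
Eq.~(\ref{growth}),
\begin{equation}
Q_n\ge\alpha_1\Big(\frac14Q_{n1}+\frac34\sum_jQ_{nj}\Big)>0,
\end{equation}
which proves Eq.~(\ref{shift}).

More can be said when the multi-strange hyperons are left out of the balance
($a_2,a_3\to0$), so that $W_n=I_n(2b)$. The mean number of strange hadrons
$\omega_n=\partial_\ell\ln W_n$ increases with $V$, since $\partial_\ell\omega_n$ is
a variance. Bessel's equation gives $\partial_\ell\omega_n=4b^2+n^2-\omega_n^2$, and
hence
\begin{equation}
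\partial_\ell G_n=2n+1-G_n(\omega_n+\omega_{n+1}).
\end{equation}
As $G_n<1$ and $G_n\to1$ for $V\to0$, $\partial_\ell G_n$ is negative at arbitrarily
small volumes. It cannot later reach zero, because at such a point
$\partial_\ell^2G_n=-G_n\partial_\ell(\omega_n+\omega_{n+1})<0$. Therefore
$X_n=\alpha_1G_n$ decreases strictly with $V$. For $V_1<V_2$ the ratio
$F_j(V_1)/F_j(V_2)$ then has a positive derivative in $\tau$. Kaons carry the factor
$F_1$ in this limit. The interior maxima of $K$, $\Lambda$, $\Xi$ and $\Omega$ thus
all move monotonically to higher energy as the volume shrinks.

This is the direction found numerically in Ref.~\cite{Oeschler} and noticed in the
centrality dependence in Ref.~\cite{PP}. A change of centrality may also alter the
intensive parameters and the shape of $N(\tau)$. The result above isolates the
effect of exact strangeness conservation.

\section{Comparison with published multiplicities}

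Table~\ref{tab} lists full phase space multiplicities in central Au--Au and Pb--Pb
collisions. The numbers derived below follow from published values by elementary
arithmetic, with errors treated as independent. The customary isospin factors
$K=2K^+$, $\bar K=2K^-$, $Y_1=1.6\,\Lambda$ and $Y_2=2\,\Xi^-$ are used. A measured
species peaks together with its family as long as its factor is constant over $J$.

\begin{table}[h]
\caption{\label{tab}Kaon data and all entries at 4.84 GeV are from the compilation
in Table~1 of Ref.~\cite{RL}, which gives $K^+/K^-=5.23\pm0.50$ at that energy. The
other hyperon data are from Ref.~\cite{NA49Y}, with statistical and systematic
errors added in quadrature. $\Lambda$ includes $\Sigma^0$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\sqrt{s_{NN}}$ (GeV)&$K^+$&$K^-$&$\Lambda$&$\Xi^-$&$\rho$&$K^-/\Lambda$&
$\Xi^-/(\Lambda\sqrt\rho)$\\
4.84&--&3.76(47)&18.1(1.9)&--&0.191(18)&0.21(3)&--\\
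6.26&40.7(2.9)&10.3(3)&27.1(2.2)&1.50(21)&0.253(19)&0.38(3)&0.110(19)\\
7.61&52.9(4.2)&16.0(6)&36.9(3.3)&2.42(35)&0.302(27)&0.43(4)&0.119(21)\\
8.76&56.1(4.9)&19.2(1.5)&43.1(4.3)&2.96(41)&0.342(40)&0.45(6)&0.117(21)\\
12.32&73.4(6.0)&32.4(2.2)&50.1(5.5)&3.80(66)&0.441(47)&0.65(8)&0.114(24)
\end{tabular}
\end{ruledtabular}
\end{table}

The straight line in $\tau$ through the first and last values of $\rho$ passes
within about 0.01 of the three others. Its slope, and the resulting $\kappa$ at
7.61 GeV, are
\begin{equation}
\dot\rho=0.27\pm0.05,\qquad \kappa=0.38\pm0.08 .
\label{num}
\end{equation}
Using this as a local slope assumes that $\rho$ has no structure hidden between
the measured energies. The antihyperon term of Eq.~(\ref{q}), evaluated with the
data of Ref.~\cite{NA49Y}, is 0.014 at 8.76 GeV and 0.036 at 12.32 GeV. The $\Omega$
term is at most about 0.004 at 8.76 GeV, where $\Omega+\bar\Omega=0.14\pm0.07$
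\cite{RL}, and is neglected. The mean slope of $q$ is then $0.23\pm0.05$. This is
about four standard deviations from the zero required by a common smooth maximum of
$K$, $\Lambda$ and $\Xi$.

By Eq.~(\ref{split}), a Gaussian kaon peak of r.m.s.\ width 0.5 in $\tau$ lies about
10\% higher in $\sqrt{s_{NN}}$ than the net hyperon peak. For unit width the
difference is about 45\%. Bringing the two within 5\% requires $C\gtrsim8$.

The hypotheses of Sections~III--V can be checked on average over $J$, treating
central collisions as grand canonical. The table gives $\vartheta_1=0.05$--0.06, and
the $\Omega$ yield at 8.76 GeV gives $\vartheta_2\lesssim0.025$. Both are well inside
condition (\ref{cond}). Across the table $-\ln h$ rises by $1.1\pm0.2$. In the fits of
Ref.~\cite{BMG} (analysis A), $T$ rises from 119 to 154 MeV, so that $1/T$ falls by
1.9 GeV$^{-1}$, while $\gamma_s$ and the volume do not decrease within errors. By
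Eq.~(\ref{thermal}), conditions (\ref{trend}) are then met on average for any gaps
$E_{j+1}-E_j$ between 0 and 0.5 GeV. For comparison, the gaps between the ground
state masses are 0.20 and 0.35 GeV. From 6.26 to 12.32 GeV, $\ln a_1$ and $\ln a_2$
rise by 0.82 and 0.93, in agreement with Eq.~(\ref{growth}) for a correlation volume
proportional to the fireball volume. The condition on $\alpha_3$ then follows,
because $a_3/a_2=t_2\sqrt\rho$ increases.

The last column of the table is compatible with a constant $t_1$. Taking
$\eta_j=1/2$, $f_1=0.86$ and $f_3\approx0$, Eq.~(\ref{rhoc}) gives $\rho_c=0.30$, to be
compared with $\rho=0.302\pm0.027$ at the horn. For a kaon maximum at this energy,
Eqs.~(\ref{slopes}) and (\ref{num}) predict
\begin{equation}
\frac{d\ln R_{Y_j}}{d\tau}\bigg|_{\tau_K}\approx-0.4,\quad 0.0,\quad +0.4
\qquad\text{for }\Lambda,\ \Xi,\ \Omega .
\end{equation}
The closeness of $\rho$ to $\rho_c$ should not be overinterpreted. The table fixes
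$d\ln t_1/d\ln\rho$ only to $0.1\pm0.5$, and a value of 0.5 would raise $\rho_c$ to
0.46. The lower bound $\eta_j\ge1/2$ on the differences between successive slopes
does not depend on this uncertainty, provided that the $t_j$ do not decrease.

\section{Conclusions}

The coincidence of the strangeness maxima found within errors in Ref.~\cite{PP} has
a definite fine structure. Given the rise of $K^-/K^+$, strangeness conservation
leaves two possibilities. Either the net hyperon maximum lies below the kaon one, by
the amount in Eq.~(\ref{split}), or the excitation functions have a corner at least
as sharp as in Eq.~(\ref{corner}). The number which controls both cases is
$\kappa=0.38\pm0.08$. This statement involves no production model.

In a baryon-rich gas with exact strangeness conservation, the order $\Lambda$,
$\Xi$, $\Omega$ and the upward displacement of the hyperon maxima in small systems
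were known from calculations along particular freeze-out curves. They are proved
here for all volumes, with multi-strange hyperons included exactly, for every
freeze-out trajectory obeying condition (\ref{cond}) together with
Eq.~(\ref{trend}) or Eq.~(\ref{growth}), respectively. A common maximum of $K^+$ and
$\Xi^-$ is natural in such a gas, since it requires only that $K^-/K^+$ be near
$1/3$ at the horn.

The individual positions have not been extracted from data here, and the present
errors do not decide between a small splitting and a true corner. The test between
a smooth evolution and a singular one is best made with $\Lambda$ against $K^+$, or
with $\Omega$ against $\Lambda$, on a fine energy grid between 5 and 10 GeV.

\end{document}
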